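\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\levi}{\mathfrak l}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Nic}{\mathfrak B}
\newcommand{\catD}{\mathscr D}
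\newcommand{\catJ}{\mathscr D^J}
\newcommand{\catP}{\mathscr P^J}
\newcommand{\catL}{\mathscr L}
\newcommand{\catS}{\mathscr S}
\newcommand{\catT}{\mathscr T}
\newcommand{\catTb}{\overline{\mathscr T}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\VV}{\mathbb V}
\newcommand{\unit}{\mathbb I}
\newcommand{\Gr}{\mathsf G}
\newcommand{\Zt}{\mathsf Z}
\newcommand{\XX}{\mathsf X}
\newcommand{\mt}{\mathsf t}
\newcommand{\qd}{\mathsf d}
\newcommand{\mul}{\mathsf m}
\newcommand{\wdim}{\mathsf w}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\tev}{\widetilde{\operatorname{ev}}}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\qn}[1]{\{#1\}}

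\begin{document}

\title[Relative modular categories from Levi subalgebras]{Relative modular categories from Levi subalgebras of special linear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a relative modular category, and hence an Extended Topological Quantum Field Theory, to every even Levi subalgebra of $\mathfrak{sl}(m|n)$ and every root of unity $e^{2i\pi/\ell}$ with $\ell\ge3$. The Cartan subalgebra and the whole even part correspond to the projective and the perturbative m-traces of Anghel, Geer and Patureau-Mirand. The Levi subalgebras in between give new m-traces and new theories, which extend the link invariants of parabolic Verma modules. Under conditions on $\ell$, the construction also applies to the orthosymplectic and exceptional Lie superalgebras and to simple Lie algebras. For the latter it interpolates between the Witten-Reshetikhin-Turaev and the Costantino-Geer-Patureau-Mirand theories.
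\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a non-semisimple ribbon category many objects have quantum dimension zero, and the Reshetikhin-Turaev invariant of a link colored by one of them vanishes. A \emph{modified trace} (or \emph{m-trace}) on an ideal of the category restores a non-trivial link invariant. If the category is \emph{relative modular}, this invariant extends to $3$-manifolds \cite{CGP} and to an Extended Topological Quantum Field Theory (ETQFT) \cite{D}. One category can have many ideals with m-traces, and one would like to know which of them lead to ETQFTs.

Let $\catD$ be the category of weight modules over the unrolled quantum group $U^H_\xi\sll(m|n)$, where $\xi=e^{2i\pi/\ell}$. For odd $\ell\ge m+n-1$, Anghel, Geer and Patureau-Mirand \cite{AGP} studied two m-traces. With the one on projective modules they proved that $\catD$ is relative modular. The other is defined on typical \emph{perturbative} modules, whose weights are integral on all even simple roots. They proved that a quotient $\catD^\aleph$ of a category of perturbative modules is relative pre-modular, and conjectured that it is relative modular. Geer, Patureau-Mirand and Rupert \cite{GPR} disproved this conjecture. The projective case is also known for simple Lie algebras \cite{DGP}, for $\osp(1|2)$ \cite{CHRY} and for $\osp(2|2n)$ \cite{PY}.

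We show that the two m-traces are the ends of a family, and that every member of the family leads to an ETQFT, for every $\ell\geq3$. Let $J$ be a set of even simple roots and let $\levi$ be the corresponding Levi subalgebra of block diagonal matrices. We define a category $\catP$ of \emph{$J$-perturbative modules}. Loosely speaking, its objects are modules in $\catD$ whose weights are integral on $J$, equipped with an action of Lusztig's divided powers for $\levi$. Our main result is the following (see Theorem \ref{T:main} and Corollary \ref{C:links}).

\begin{theoremi}[Relative modular categories from Levi subalgebras]\label{T1}
Let $\g$ be $\sll(m|n)$ with $m\neq n$, or $\gl(n|n)$. For every $\ell\ge3$ and every set $J$ of even simple roots there are an abelian relative modular category $\catJ$ and ribbon functors
$$\catD\xleftarrow{\ R\ }\catP\xrightarrow{\ F\ }\catJ .$$
The functor $R$ is faithful, and $F$ sends the parabolic Verma module induced from a generic character of $\levi$ to a simple projective object. If no block of $\levi$ is larger than the order of $\xi^2$, then the generic simple objects of $\catJ$ are, up to a shift, the images of the generic parabolic Verma modules with highest weight in the alcove of $\levi$.
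\end{theoremi}

We compute the critical set, the modified dimensions and the modularity parameter of $\catJ$. Its grading group has the dimension of the center of $\levi$.

\begin{corollaryi}[ETQFTs]\label{C2}
For every $\ell\ge3$ and every $J$, the renormalized invariant of links colored by generic parabolic Verma modules extends to an ETQFT. In particular this holds for the multivariable Links-Gould invariants of \cite{GP1} at $q=\xi$.
\end{corollaryi}

For $J=\emptyset$ we obtain that $\catD$ itself is relative modular, with no condition on the size or the parity of $\ell$. For maximal $J$ and $\ell$ as in \cite{AGP}, the generic simple objects of $\catJ$ come from the same typical modules as those of $\catD^\aleph$, with the same modified dimensions. This does not conflict with \cite{GPR}, because the grading and the translation group are different. To our knowledge, the remaining $2^{m+n-2}-2$ subsets $J$ (for $m+n>2$) have not previously been shown to give $3$-manifold invariants.

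The proof is written so as to cover other types as well.

\begin{theoremi}[Other types]\label{T3}
Let $\g$ be a simple Lie algebra, or an orthosymplectic or exceptional basic classical Lie superalgebra, with $\g$ and $\ell$ as in case \textup{(B)} or \textup{(C)} of Subsection \ref{SS:Lie}. Let $J$ be a set of even simple roots whose alcove is not empty. Then all the conclusions of Theorem \ref{T1} hold.
\end{theoremi}

For a simple Lie algebra, $J=\emptyset$ gives the theory of \cite{CGP,DGP}, and the set of all simple roots gives the Witten-Reshetikhin-Turaev theory. For superalgebras of type II, the case $J=\emptyset$ is posed as a problem in \cite{PY}. We do not treat Levi subalgebras with odd roots.

Let us describe the method. The quantum nilradical of the parabolic subalgebra is a Hopf algebra $B$ in the category of modules over the quantum group of $\levi$, and $\catP$ is its category of Yetter-Drinfeld modules. We semisimplify the category of $\levi$-modules and take Yetter-Drinfeld modules over the image of $B$. For $\sll(2|1)$ this idea of \emph{partial semisimplification} is due to Creutzig and Lentner \cite{CL}, who use it to describe modules over affine $\sll(2)$. Parabolic Nichols algebras such as $B$ appear in \cite{HS,AA2}, and modularity of relative centers of finite tensor categories is studied in \cite{LW2}.

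Three difficulties arise in general. First, $B$ need not be a tilting module (Remark \ref{R:nontilting}), so it has no image in the usual fusion category. We replace it by a complex of tilting modules, a tool used by Gruber \cite{Gr1,Gr2} to study tensor ideals, and semisimplify this complex. Second, the alcove is empty when a block is large. We then cut the block into pieces and prove that restriction to the pieces becomes braided after semisimplification (Proposition \ref{P:cut}; compare \cite{BEEO}). Third, the grading by the root lattice has to be modified for some $\ell$ (Lemma \ref{L:lattice}). The last step, from transparent objects to modularity, follows the strategy of \cite{DGP,AGP}.

\section{Preliminaries}

This section fixes notation and states the results that we quote. All categories and functors are $\C$-linear.

\subsection{Lie superalgebras and Levi subalgebras}\label{SS:Lie}
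For $x\in\C$ put $\xi^x=e^{2i\pi x/\ell}$ and $\qn x=\xi^x-\xi^{-x}$. Let $\g$ have Cartan subalgebra $\h$, simple roots $\alpha_i$ ($i\in I$) and non-degenerate invariant form $\brk{\cdot,\cdot}$. A \emph{weight} is an element $\lambda$ of $\h^*\times\Z/2$. Its second component $\bar\lambda$ is its parity, which the form ignores. Roots carry their natural parity, and they generate a free abelian group $Q$ with basis $\{\alpha_i\}$. Let $\Delta^+$ be the set of positive roots $\beta$ such that $\beta/2$ is not a root. Let $N_\beta$ be the order of $(-1)^{\bar\beta}\xi^{\brk{\beta,\beta}}$. We work in one of three cases.
\begin{enumerate}
\item[(A)] $\g=\sll(m|n)$ with $m\ne n$, or $\g=\gl(m|n)$ with $m=n$, where $m,n\ge1$. We use the supertrace form and the distinguished simple roots, so that $\alpha_m$ is the odd one. The integer $\ell\ge3$ is arbitrary, and $r$ denotes the order of $\xi^2$. Thus $N_\beta=r$ for even $\beta$ and $N_\beta=2$ for odd $\beta$.
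\item[(B)] $\g$ is a simple Lie algebra, short roots have square length $2$, long roots have square length $2d$, and $N_\beta>d$ for all $\beta$.
\item[(C)] $\g$ is $\osp(k|2n)$, $F(4)$, $G(3)$ or $D(2,1;a)$ with $a$ rational, with any choice of simple roots. The form is scaled to be integral on $Q$, and $\ell\ge5$ is odd and prime to all non-zero values of the form on pairs of roots.
\end{enumerate}

Fix a set $J\subset I$ of even simple roots. For $J_1\subset J$ let $Q_{J_1}$ be the group generated by the $\alpha_j$ with $j\in J_1$, let $\Delta^+_{J_1}=\Delta^+\cap Q_{J_1}$, and let $\rho_{J_1}$ be the half sum of $\Delta^+_{J_1}$. Put $\beta^\vee=2\beta/\brk{\beta,\beta}$. Let $P_J\subset\mathbb Q\otimes Q_J$ be the weight lattice of $\Delta^+_J$ and let $\z\subset\h^*$ be the orthogonal of $Q_J$; both consist of even weights. The group of \emph{$J$-perturbative weights} is
$$A=\{\lambda:\brk{\lambda,\alpha_j^\vee}\in\Z\text{ for all }j\in J\}=(P_J\oplus\z)\times\Z/2 .$$
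Pairing with the fundamental weights of $P_J$ shows that
$$Q^\ell_{J_1}:=\bigoplus_{j\in J_1}\Z N_{\alpha_j}\alpha_j=\{z\in Q_{J_1}:\xi^{2\brk{z,\lambda}}=1\text{ for all }\lambda\in A\}.$$
In particular $N_\beta\beta\in Q^\ell_{J_1}$ for $\beta\in\Delta^+_{J_1}$.

\begin{definition}[Alcove]
In case (A), the set $J$ divides $\{1,\dots,m+n\}$ into intervals, the \emph{blocks}. Cut each block into consecutive \emph{pieces} of size $r$ and at most one smaller piece. Let $J'\subset J$ be the subset whose blocks are the pieces. In cases (B) and (C) put $J'=J$, and assume that $\brk{\rho_J,\beta^\vee}<N_\beta$ for all $\beta\in\Delta_J^+$. Write $\rho'=\rho_{J'}$. The \emph{alcove} is
$$C=\{\lambda\in A:0<\brk{\lambda+\rho',\beta^\vee}<N_\beta\text{ for all }\beta\in\Delta^+_{J'}\}.$$
In all cases it contains $\z$.
\end{definition}

\begin{notation}
Let $\varpi=\sum_{\beta\in\Delta^+}(1-N_\beta)\beta$. Let $\varpi_{J_1}$ be the same sum over $\Delta^+_{J_1}$, and let $\varpi^J=\varpi-\varpi_J$. Put $\kappa=-1$ in case (A) if $\ell$ is even and $m+n$ is odd, and $\kappa=1$ otherwise. Define
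\begin{gather*}
\theta(\lambda)=\kappa^{\bar\lambda}\xi^{\brk{\lambda,\lambda+\varpi}},\qquad
\chi_\lambda(\nu)=(-\kappa)^{\bar\nu}\xi^{\brk{2\lambda+\varpi,\nu}},\\
\eta(\nu)=(-\kappa)^{\bar\nu}\xi^{\brk{\varpi-2\rho',\nu}},\qquad
\wdim(\lambda)=\prod_{\beta\in\Delta_{J'}^+}\frac{\qn{\brk{\lambda+\rho',\beta}}}{\qn{\brk{\rho',\beta}}}.
\end{gather*}
Let $W$ be the Weyl group of $J'$ and let $w_0$ be its longest element.
\end{notation}

Note that $\theta(\lambda+\mu)=\theta(\lambda)\theta(\mu)\xi^{2\brk{\lambda,\mu}}$.

\begin{lemma}\label{L:weights}
\begin{enumerate}
\item $\theta(-\alpha_i)=1$ for all $i\in I$. Hence $\eta=1$ on $Q_{J'}$.
\item $\varpi^J$ is orthogonal to $Q_J$, and it is even if $\kappa=-1$.
\item If $\lambda\in C$, then $\eta(\lambda)^2=\xi^{2\brk{\lambda,\varpi^J}}$ and $\theta(-w_0\lambda-\varpi^J)=\theta(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Recall that $\rho=\rho_{\bar0}-\rho_{\bar1}$ satisfies $\brk{2\rho,\alpha_i}=\brk{\alpha_i,\alpha_i}$. In case (A) we have $\varpi=2\rho-2r\rho_{\bar0}$ and $\xi^r=(-1)^{\ell-1}$. Moreover $\brk{2\rho_{\bar0},\alpha_i}$ equals $\pm2$ for $i\ne m$ and $n-m$ for $i=m$. In case (B) the reflection in $\alpha_i$ permutes the other positive roots, so $\brk{\varpi,\alpha_i}=(1-N_{\alpha_i})\brk{\alpha_i,\alpha_i}$. In case (C), $N_\beta$ is $\ell$, $2$ or $2\ell$ for $\beta$ even, isotropic or odd non-isotropic respectively, so $\varpi\equiv2\rho$ modulo $\ell Q$. In each case the claim follows.

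(2) The reflections in the $\alpha_j$, $j\in J$, permute $\Delta^+\setminus\Delta_J^+$ and preserve $N_\beta$. In case (A) the parity of $\varpi^J$ is that of $mn$, which is even when $m+n$ is odd.

(3) We have $\varpi-2\rho'=\varpi^J+(\varpi_J-\varpi_{J'})+(\varpi_{J'}-2\rho')$, and the last term lies in $Q_{J'}^\ell$. The middle term is non-zero only in case (A). There, $\lambda\in C$ is orthogonal to the roots of every piece of size $r$. A root in $\Delta_J^+\setminus\Delta^+_{J'}$ joins two pieces, and at least one of them has size $r$. So these roots fall into families of $r$ roots on which $\brk{\lambda,\cdot}$ is a constant integer. Thus $\brk{\lambda,\varpi_J-\varpi_{J'}}\in r\Z$, which gives the first identity.

Since $\theta(\lambda)=(-1)^{\bar\lambda}\eta(\lambda)\xi^{\brk{\lambda,\lambda+2\rho'}}$, we have $\theta(-w_0\lambda)=\theta(\lambda)\eta(\lambda)^{-2}$. By (2), $\theta(-\varpi^J)=1$. Therefore $\theta(-w_0\lambda-\varpi^J)=\theta(-w_0\lambda)\xi^{2\brk{\lambda,\varpi^J}}=\theta(\lambda)$.
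\end{proof}

\subsection{Yetter-Drinfeld modules}\label{SS:YD}
In a rigid braided category with braiding $c$, pivotal structures correspond to \emph{twists}, that is, natural automorphisms $\theta$ with $\theta_{V\otimes U}=c_{U,V}c_{V,U}(\theta_V\otimes\theta_U)$. The twist $\theta_V$ is the right partial trace of $c_{V,V}$, and the right evaluation is
\begin{equation}\label{E:tev}
\tev_V=\ev_V\,c_{V,V^*}(\theta_V\otimes1):V\otimes V^*\to\unit .
\end{equation}
The category is ribbon if $\theta_{V^*}=\theta_V^*$ for all $V$. We write
$$\Phi_{U,V}=\ptr_U(c_{U,V}c_{V,U})\in\End(V),$$
where $\ptr$ is the right partial trace. If $\End(V)=\C$, this scalar is denoted $S'(U,V)$. It is additive and multiplicative in $U$.

Let $(H,\mul,u,\Delta,\epsilon,S)$ be a Hopf algebra with invertible antipode in an abelian rigid braided category. A \emph{Yetter-Drinfeld module} is an object $V$ with an action $a:H\otimes V\to V$ and a coaction $\delta:V\to H\otimes V$ such that
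\begin{equation}\label{E:YD}
(\mul\otimes a)(1\otimes c_{H,H}\otimes1)(\Delta\otimes\delta)=(\delta a)*\Id_H .
\end{equation}
Here, for $\varphi:H\otimes V\to H\otimes U$ and $f\in\End(H)$, we put
$$\varphi*f=(\mul\otimes1)(1\otimes c_{U,H})(\varphi\otimes f)(1\otimes c_{H,V})(\Delta\otimes1).$$
This is a right action of the convolution algebra $\End(H)$. So the operation $*S$ is inverse to $*\Id_H$.

By Bespalov \cite{Be}, the category $\YD(H)$ of these modules is abelian, rigid and braided, with braiding
\begin{equation}\label{E:braid}
(a_U\otimes1)(1\otimes c_{V,U})(\delta_V\otimes1):V\otimes U\to U\otimes V .
\end{equation}
The same formula embeds $\YD(H)$ as a full monoidal subcategory of the Drinfeld center of the category of $H$-modules. All the axioms are equations between morphisms. Hence any braided monoidal functor $F$, exact or not, induces a braided monoidal functor $\YD(H)\to\YD(F(H))$.

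Let $X$ be an object of the base category and let $V\in\YD(H)$. Call $\iota:X\to V$ \emph{coinvariant} if $\delta\iota=u\otimes\iota$. Call $p:V\to X$ \emph{invariant} if $pa=\epsilon\otimes p$.

\begin{proposition}[Verma modules]\label{P:Verma}
The object $H\otimes X$ has two Yetter-Drinfeld structures $\VV^\vee(X)$ and $\VV(X)$ with the following properties.
\begin{enumerate}
\item $\VV^\vee(X)$ has coaction $\Delta\otimes1$, and $\epsilon\otimes1$ is invariant. For every invariant $p:V\to X$, the map $(1\otimes p)\delta:V\to\VV^\vee(X)$ is a morphism in $\YD(H)$.
\item $\VV(X)$ has action $\mul\otimes1$, and $u\otimes1$ is coinvariant. For every coinvariant $\iota:X\to V$, the map $a(1\otimes\iota):\VV(X)\to V$ is a morphism in $\YD(H)$.
\end{enumerate}
\end{proposition}
Part (1) is the right adjoint of the forgetful functor to $H$-modules \cite[Theorem 3.13]{LW1}, evaluated on a trivial module; the action is $(\mul\otimes1)*S$. Part (2) is Part (1) in the opposite category, because \eqref{E:YD} is unchanged when arrows are reversed. See also \cite{CL}.

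\subsection{Two quantum groups}\label{SS:QG}
Finite dimensional weight-graded spaces form a braided category. The braiding of vectors of weights $\lambda,\mu$ is $(-1)^{\bar\lambda\bar\mu}\xi^{\brk{\lambda,\mu}}$ times the flip. Let $\Nic$ be the Nichols algebra on generators $f_i$ of weight $-\alpha_i$, and let $\Nic_{J_1}$ be the subalgebra generated by the $f_j$ with $j\in J_1$. These are Nichols algebras of Cartan or super type. By the PBW theorem \cite[Sections 4 and 5]{AA1},
\begin{equation}\label{E:PBW}
\ch\Nic=\prod_{\beta\in\Delta^+}\big(1+[-\beta]+\dots+[(1-N_\beta)\beta]\big),
\end{equation}
and $\ch\Nic_{J_1}$ is the same product over $\Delta^+_{J_1}$.

The category of weight modules over the restricted unrolled quantum group $U^H_\xi(\g)$ is $\catD=\YD(\Nic)$; see \cite{Ma,CLR}. The generator $f_i$ acts as $F_iK_i^{-1}$, and the coefficient of $f_i$ in the coaction is a multiple of $E_i$. For $\sll(m|n)$ and odd $\ell$, the relations of $\Nic$ are the quantum Serre relations, $f_m^2=0$, and the vanishing of the $\ell$-th powers of the even root vectors. So $\catD$ is then the category of \cite{AGP}.

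For $J_1\subset J$ let $\catL_{J_1}$ be the category of finite dimensional $A$-graded modules over Lusztig's quantum group with generators $E_j^{(k)},F_j^{(k)}$ ($j\in J_1$) and parameters $\xi^{\brk{\alpha_j,\alpha_j}/2}$. Its braiding is that of graded spaces, corrected by the quasi-$R$-matrix $\check{\mathcal R}_{J_1}$ \cite{Lu}. The latter is a product of truncated $q$-exponentials of the $E_\beta\otimes F_\beta$, over $\beta\in\Delta^+_{J_1}$ in any convex order. Under our conditions on $\ell$, the elements $F_jK_j^{-1}$ generate $\Nic_{J_1}$ \cite{Le}. Forgetting the divided powers is then a faithful exact braided functor
\begin{equation}\label{E:forget}
\catL_{J_1}\to\YD(\Nic_{J_1}).
\end{equation}

By Lemma \ref{L:weights}(1), the formula $\tev(v\otimes\varphi)=\chi_0(\nu)\varphi(v)$, for $v$ of weight $\nu$, defines a pivotal structure on $\catL_{J_1}$. It is not spherical in general. If $V$ is simple of highest weight $\lambda$, the usual computation on a highest weight vector (see \cite[Section 3]{AGP}) gives
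\begin{equation}\label{E:hw}
\theta_V=\theta(\lambda)\Id_V,\qquad S'(U,V)=\chi_\lambda(\ch U):=\sum_\nu\dim(U_\nu)\chi_\lambda(\nu).
\end{equation}

\subsection{Relative modular categories}\label{SS:RelMod}
We follow \cite{D,AGP}. An m-trace on an ideal is a family of linear forms $\mt_V$ on $\End(V)$, for $V$ in the ideal, with $\mt(fg)=\mt(gf)$ and $\mt_{V\otimes U}=\mt_V\circ\ptr_U$. In a ribbon category it is also compatible with left partial traces. Put $\qd(V)=\mt_V(\Id_V)$.

\begin{definition}[Relative modular category]\label{D:relmod}
Let $\mathscr C=\bigoplus_{g\in\Gr}\mathscr C_g$ be a ribbon category graded by an abelian group $\Gr$, with a non-zero m-trace on its projective objects. Let $\XX=-\XX$ be a \emph{small} subset of $\Gr$, meaning that finitely many translates of $\XX$ never cover $\Gr$. Let $\Zt$ be an abelian group and $\sigma:\Zt\to\mathscr C_0$ a monoidal functor. Then $\mathscr C$ is a \emph{modular $\Gr$-category relative to $(\Zt,\XX)$} if the following hold.
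\begin{enumerate}
\item \emph{Free realisation.} Each $\sigma(z)$ has twist $1$ and dimension $\pm1$. If $\End(V)=\C$ and $V\otimes\sigma(z)\cong V$, then $z=0$.
\item \emph{Compatibility.} The double braiding of $V\in\mathscr C_g$ with $\sigma(z)$ is a scalar $\psi(g,z)$, and $\psi$ is bilinear.
\item \emph{Generic semisimplicity.} For $g\notin\XX$ there is a finite set $\Theta(g)$ of simple objects, with epimorphic evaluations, such that $\mathscr C_g$ is semisimple and $\Theta(g)\otimes\sigma(\Zt)$ lists its simple objects without repetition.
\item \emph{Modularity.} There is $\zeta\in\C^*$ such that for $g,h\notin\XX$ and $V,V'\in\Theta(g)$,
$$\qd(V)\sum_{P\in\Theta(h)}\qd(P)\,\Phi_{P,V\otimes V'^*}=\delta_{V,V'}\,\zeta\,\coev_V\tev_V .$$
\end{enumerate}
\end{definition}

\section{The Levi subalgebra at root of unity}

Here we construct a semisimple category $\catS$ and a braided functor $\catL_J\to\catS$. We then give $\catS$ a grading and a translation group.

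\subsection{Tilting modules}
Let $\catT_{J_1}\subset\catL_{J_1}$ be the category of tilting modules. It is closed under tensor products and duals \cite{AP}. The natural functor from its bounded homotopy category $\mathsf K^b(\catT_{J_1})$ to the bounded derived category $\mathsf D^b(\catL_{J_1})$ is an equivalence; see \cite[Section 2]{Gr1}.

The group $W^{\rm aff}=W\ltimes Q^\ell_{J'}$ acts on $A$ by $x\cdot\lambda=x(\lambda+\rho')-\rho'$. The \emph{walls} are given by $\brk{\lambda+\rho',\beta^\vee}\in N_\beta\Z$ for $\beta\in\Delta^+_{J'}$. Call $\lambda$ \emph{regular} if it lies on no wall, that is, if $\wdim(\lambda)\neq0$. The orbit of a regular weight is free and meets $C$ exactly once.

\begin{theorem}[\cite{AP,Sa}]\label{T:fusion}
The quotient $\catTb$ of $\catT_{J'}$ by negligible morphisms is semisimple. Its simple objects are the simple modules $L(\lambda)$ with $\lambda\in C$, and their characters are given by Weyl's formula. The multiplicity of $L(\nu)$ in $L(\lambda)\otimes L(\mu)$ is
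\begin{equation}\label{E:Racah}
\sum_{x\in W^{\rm aff}}\sgn(x)\dim L(\mu)_{x\cdot\nu-\lambda}.
\end{equation}
\end{theorem}

The references treat semisimple Lie algebras. The center of the Levi subalgebra and the parity only contribute one dimensional tensor factors.

\subsection{The functor $F$}
Restriction to a smaller Levi subalgebra is monoidal but not braided. The next proposition is what allows blocks of any size.

\begin{proposition}\label{P:cut}
Restriction sends $\catT_J$ to $\catT_{J'}$, and the resulting functor $\catT_J\to\catTb$ is braided and pivotal.
\end{proposition}
\begin{proof}
We may assume that we are in case (A). Restriction preserves the pivotal structure by definition. Under tensor products, sums and summands, $\catT_J$ is generated by the one dimensional modules and the exterior powers $\bigwedge^k$ of the vector representations of the blocks. The restriction of $\bigwedge^k$ is a sum of tensor products of exterior powers for the pieces, so it is tilting.

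By naturality and the hexagon axioms, it suffices to compare the braidings $c^J$ and $c^{J'}$ on pairs of generators. Both quasi-$R$-matrices act trivially unless the pair is $\bigwedge^k\otimes\bigwedge^l$ for a single block. The module $\bigwedge^k$ has a weight basis $v_Y$ indexed by the $k$-subsets $Y$ of this block.

Fix a piece $b$ of size $r$, and call $|Y\cap b|$ the \emph{occupation number} of $v_Y$. Over the quantum group of $b$, the basis vectors with occupation number $e$ span a sum of copies of $\bigwedge^e\C^r$. This module is trivial for $e\in\{0,r\}$. Otherwise it is negligible, since the alcove of $\sll(r)$ is $\{0\}$.

Choose intervals $b=b_0\subset b_1\subset\dots\subset b_s$, each with one more element than the previous one, such that $b_s$ is the block. Let $c^{(p)}$ be the braiding defined by the quasi-$R$-matrix $\check{\mathcal R}_{b_p}$ of $b_p$. Each $c^{(p)}$ commutes with the quantum group of $b$. For a suitable convex order we have $\check{\mathcal R}_{b_p}=\check{\mathcal R}'\check{\mathcal R}_{b_{p-1}}$, where $\check{\mathcal R}'$ is the product of the $q$-exponentials for the positive roots involving the new element of $b_p$. These roots all involve it with the same sign, so a product of two of their root vectors kills $\bigwedge^k$. Hence $c^{(p)}(c^{(p-1)})^{-1}$ changes the occupation number of each tensor factor by at most one.

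As $r\ge2$, this map preserves occupation numbers in the quotient of the tilting category of $b$ by negligible morphisms. So does $c^{(0)}$, and therefore so does $c^{(s)}=c^J$. A negligible morphism between trivial modules is zero. Thus the coefficient of $v_{Z'}\otimes v_{Y'}$ in $c^J(v_Y\otimes v_Z)$ vanishes whenever all four occupation numbers lie in $\{0,r\}$ and $|Y\cap b|\ne|Y'\cap b|$.

A summand of $\bigwedge^k$ or $\bigwedge^l$ that survives in $\catTb$ has occupation number $0$ or $r$ in every piece of size $r$, and the block has at most one other piece. So between surviving summands, only the terms of $\check{\mathcal R}_J$ that preserve the occupation numbers of all pieces contribute. These are the terms whose first factor has weight in $Q_{J'}$, and their sum is $\check{\mathcal R}_{J'}$.
\end{proof}

\begin{definition}[Derived semisimplification]
Let $\catS=\mathsf K^b(\catTb)$ and let $F$ be the composite
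$$F:\catL_J\longrightarrow\mathsf D^b(\catL_J)\simeq\mathsf K^b(\catT_J)\longrightarrow\catS .$$
\end{definition}

Complexes are braided with the Koszul sign rule and twisted term by term. Each arrow is braided monoidal and preserves twists. So $F$ is braided, and it is pivotal by \eqref{E:tev}. It preserves the decomposition of an object according to the classes of its weights modulo $Q_J$.

Since $\catTb$ is semisimple, $\catS$ is the category of bounded $\Z$-graded objects of $\catTb$. It is semisimple abelian, with simple objects $L(\lambda)[k]$ for $\lambda\in C$ and $k\in\Z$. The object $\unit[1]$ has twist $1$, dimension $-1$ and trivial double braidings. The character of $U\in\catL_J$ is the alternating sum of the characters of the terms of its tilting complex. So \eqref{E:hw} gives
\begin{equation}\label{E:SF}
S'(F(U),L(\lambda)[k])=\chi_\lambda(\ch U).
\end{equation}

\subsection{The grading}
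Let $\Lambda\subset A$ be a finitely generated subgroup that contains $Q$ and on which the form is rational. Then
$$\Lambda^0=\{z\in\Lambda:\xi^{2\brk{z,\lambda}}=1\text{ for all }\lambda\in\Lambda\}$$
has finite index in $\Lambda$ and contains $Q^\ell_J$. On $\Lambda^0$ the function $\theta$ is a character with values $\pm1$. It is trivial on $Q^\ell_J$ by Lemma \ref{L:weights}(1).

\begin{definition}[Admissible lattice]
We call $\Lambda$ \emph{admissible} if
$$\text{(i)}\ \ \Lambda^0\cap Q_J=Q_J^\ell,\qquad\qquad\text{(ii)}\ \ \theta=1\text{ on }\Lambda^0 .$$
\end{definition}

\begin{lemma}\label{L:lattice}
An admissible lattice always exists.
\end{lemma}
\begin{proof}
Pairing with fundamental weights shows that (i) holds as soon as $\Lambda\supset kP_J$ for some $k$ prime to all $N_{\alpha_j}$, $j\in J$.

Suppose first that $\ell$ is odd, or that $\ell\equiv2\pmod4$ in case (B). Then these $N_{\alpha_j}$ are odd. Let $k$ be the largest power of $2$ dividing $|P_J/Q_J|$, and let $\Lambda=Q+kP_J$. Condition (i) holds. For $z\in Q$ the number $\brk{z,z+\varpi}$ is an integer, and it is even in case (B). So $\theta(z)$ has odd order, and $\theta=1$ on $\Lambda^0\cap Q$. This subgroup has odd index in $\Lambda^0$, which proves (ii).

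In the remaining cases $\ell$ is even and $\brk{\alpha_j,\alpha_j}$ divides $3\ell$ for all $j\in J$. If $\kappa=1$ put $\omega=0$. If $\kappa=-1$, define $\omega\in\z$ by $\brk{\omega,\alpha_i}=\delta_{i,m}$. In that case
$$\brk{\omega,\omega}=\frac{mn}{n-m},\qquad\brk{\omega,\varpi}=-mn,$$
where $mn$ is even and $n-m$ is odd. Choose a full lattice $\Gamma$ in the rational form of $\z$, sparse enough that $\brk{\Gamma,\Gamma+Q+\Z\omega}\subset2\Z$. Let $\Lambda$ consist of the $\lambda\in A$ with $\brk{\lambda,\Gamma+\Z\omega}\subset\Z$ and, if $\kappa=-1$, with $\bar\lambda\equiv\brk{\lambda,\omega}\pmod 2$. It contains $Q$ and $P_J$, so (i) holds.

The group $\Lambda$ is the orthogonal sum of $P_J$ and $\Lambda\cap(\z\times\Z/2)$, so we may check (ii) on each summand. If $z=\sum x_j\alpha_j\in\Lambda^0\cap P_J$, then $x_j\brk{\alpha_j,\alpha_j}\in\ell\Z$. So $3z\in\Lambda^0\cap Q_J=Q^\ell_J$ and $\theta(z)=\theta(3z)=1$. If $z\in\Lambda^0$ lies in the second summand, its component in $\h^*$ is $\frac\ell2(y+k\omega)$ with $y\in\Gamma$ and $k\in\Z$. Then
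$$\theta(z)=\kappa^{\bar z}(-1)^{k\brk{\omega,z+\varpi}} .$$
This is $1$ if $\kappa=1$. If $\kappa=-1$, the integer $\brk{\omega,z}$ is congruent to $\frac{\ell k}2\cdot\frac{mn}{n-m}$ modulo $2\Z$, so it is even. Hence $z$ is even and $\theta(z)=1$.
\end{proof}

From now on $\Lambda$ is any admissible lattice and $\Gr=A/\Lambda$. The classes of weights give a $\Gr$-grading on $\catL_J$ and on $\catS$.

\subsection{Translation group}
For $z\in\Lambda^0$ and $\beta\in\Delta^+_{J'}$ we have $\brk{z,\beta^\vee}\in N_\beta\Z$. So $\widehat W=W\ltimes\Lambda^0$ permutes the walls and contains $W^{\rm aff}$ as a normal subgroup, with quotient $\Lambda^0/Q^\ell_{J'}$. The coset of $z$ contains a unique element that stabilizes $C$. We write its action as $\lambda\mapsto z\star\lambda$.

If $w\cdot\lambda+z=\lambda$ with $w\in W$, then $z\in\Lambda^0\cap Q_{J'}$, which equals $Q^\ell_{J'}$ by (i). Hence $\widehat W$ acts freely on regular weights. Put
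$$\Zt=(\Lambda^0/Q^\ell_{J'})\times\Z,\qquad\sigma(z,k)=L(z\star0)[k]\in\catS_0 .$$

\begin{lemma}\label{L:sigma}
We have $\sigma(z,k)\otimes L(\mu)\cong L(z\star\mu)[k]$. The twist of $\sigma(z,k)$ is $1$, and its double braiding with $L(\mu)$ is $\xi^{2\brk{\mu,z}}$. The objects $\sigma(z,k)$ define a monoidal functor $\Zt\to\catS_0$.
\end{lemma}
\begin{proof}
Weight multiplicities are $W$-invariant, and conjugation in $\widehat W$ preserves the sign on $W^{\rm aff}$. So \eqref{E:Racah} is unchanged when $(\lambda,\nu)$ is replaced by $(z\star\lambda,z\star\nu)$. Taking $\lambda=0$ gives the first claim.

The function $\theta$ is invariant under $W^{\rm aff}$. So (ii) gives $\theta(z\star\mu)=\theta(\mu+z)=\theta(\mu)\xi^{2\brk{\mu,z}}$. This yields the twist and the double braiding. In particular the $\sigma(z,k)$ span a pointed symmetric category, and the associator of such a category can be trivialized \cite[Section 8.4]{EGNO}.
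\end{proof}

For $h\in\Gr$ let $I_h$ be a set of representatives of the $\Lambda^0$-orbits in $C\cap h$. It is finite because $h/\Lambda^0$ is finite. Put
$$\mathcal D=\frac{|\Lambda/\Lambda^0|}{\prod_{\beta\in\Delta^+_{J'}}4\sin^2(2\pi\brk{\rho',\beta}/\ell)} .$$

\begin{lemma}[Orthogonality]\label{L:orth}
Let $h\in\Gr$ and $\nu\in C\cap\Lambda$. The sum
$$\sum_{\mu\in I_h}\wdim(\mu)^2\,S'(L(\nu),L(\mu))$$
equals $\mathcal D$ if $\nu=0$, and it vanishes if $\nu\notin\Lambda^0\star0$. Consequently, a simple object of $\catS_0$ with trivial double braiding with all of $\catS_0$ lies in $\sigma(\Zt)$.
\end{lemma}
\begin{proof}
Let $\mathsf a(y,x)=\sum_{w\in W}\sgn(w)\xi^{2\brk{wy,x}}$ and $x=\mu+\rho'$. By \eqref{E:hw} and Weyl's formulas,
\begin{equation}\label{E:Weyl}
S'(L(\nu),L(\mu))=\eta(\nu)\frac{\mathsf a(\nu+\rho',x)}{\mathsf a(\rho',x)},\qquad\wdim(\mu)=\frac{\mathsf a(\rho',x)}{\mathsf a(\rho',\rho')}.
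\end{equation}
So the summand is $\eta(\nu)\mathsf a(\rho',\rho')^{-2}$ times
$$\mathsf a(\rho',x)\,\mathsf a(\nu+\rho',x)=\sgn(w_0)\sum_{w,w'\in W}\sgn(ww')\,\xi^{2\brk{w'\cdot\nu-w\cdot0,\,x}} .$$
Each $w'\cdot\nu-w\cdot0$ lies in $\Lambda$, so this function of $\mu$ is $\widehat W$-invariant. It vanishes on the walls. By freeness, its sum over $I_h$ is $|W|^{-1}$ times its sum over $h/\Lambda^0$.

By orthogonality of the characters of $\Lambda/\Lambda^0$, only the pairs with $w'\cdot\nu-w\cdot0\in\Lambda^0$ contribute to the latter sum. There are none unless $\nu\in\Lambda^0\star0$. For $\nu=0$ they are the pairs $w=w'$, again by freeness. The total is then $\sgn(w_0)|\Lambda/\Lambda^0|\,\mathsf a(\rho',\rho')^{-2}=\mathcal D$.

If $L(\nu)$ has trivial double braiding with $\catS_0$, the sum for $h=0$ equals $\mathcal D$ times the dimension $\eta(\nu)\wdim(\nu)$ of $L(\nu)$. This is not zero, so $\nu\in\Lambda^0\star0$.
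\end{proof}

\section{$J$-perturbative modules}

We now define the two categories of Theorem \ref{T1} and study their Verma modules.

\subsection{The quantum nilradical}
For $i\notin J$ the weight $-\alpha_i$ is dominant for $J$. Let $M_i\in\catL_J$ be the simple module with this highest weight, and let $M=\bigoplus_{i\notin J}M_i$. Let $B$ be the Nichols algebra of $M$, that is, the quotient of its tensor algebra by the kernels of the quantum symmetrizers.

\begin{proposition}\label{P:B}
$B$ is a finite dimensional Hopf algebra in $\catL_J$, with
\begin{equation}\label{E:chB}
\ch B=\prod_{\beta\in\Delta^+\setminus\Delta_J^+}\big(1+[-\beta]+\dots+[(1-N_\beta)\beta]\big).
\end{equation}
There is a braided monoidal functor $R:\YD(B)\to\catD$ which is the identity on underlying graded spaces.
\end{proposition}
\begin{proof}
Let $M_i'=(\operatorname{ad}\Nic_J)(f_i)\subset\Nic$. By \cite[Proposition 8.6]{HS}, $\Nic$ is the Radford biproduct $B'\#\Nic_J$, where $B'$ is the Nichols algebra of $\bigoplus_{i\notin J}M_i'$ in $\YD(\Nic_J)$. The coproduct in $\Nic$ of $x\in M_i'$ is $x\otimes1+\delta(x)$. So a highest weight vector of $M_i'$ is primitive in $\Nic$, hence a multiple of $f_i$. Therefore $M_i'$ is the simple object of $\YD(\Nic_J)$ with highest weight $-\alpha_i$.

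The weights of $M_i$ occur in the simple $\levi$-module with highest weight $-\alpha_i$, so they are roots of $\g$. Their $\alpha_j$-strings thus have at most $2$, $d+1$ and $4$ elements in cases (A), (B) and (C) respectively. This is at most $N_{\alpha_j}$. So $E_j^{(k)}$ and $F_j^{(k)}$ act by zero for $k\ge N_{\alpha_j}$, while for smaller $k$ they are multiples of $E_j^k$ and $F_j^k$. Hence $M_i$ stays simple under the functor \eqref{E:forget}, and its image is $M_i'$.

That functor is exact and braided, so it sends $B$ to $B'$. Now \eqref{E:chB} follows from \eqref{E:PBW}. Finally, Yetter-Drinfeld modules over $B'$ in $\YD(\Nic_J)$ form the same braided category as Yetter-Drinfeld modules over $B'\#\Nic_J$ \cite{Be,BLS}. This gives $R$.
\end{proof}

\begin{definition}[The categories $\catP$ and $\catJ$]
The category of \emph{$J$-perturbative modules} is $\catP=\YD(B)$, formed in $\catL_J$. We put $\catJ=\YD(F(B))$, formed in $\catS$. The induced braided functor $\catP\to\catJ$ is also denoted $F$.
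\end{definition}

The antipode of $B$ is invertible because $B$ is finite dimensional. Both categories are locally finite, abelian, rigid and braided, with simple unit. They are $\Gr$-graded because the weights of $B$ lie in $Q$. For $J=\emptyset$ we have $\catP=\catD$, and $\catJ$ is the category of bounded $\Z$-graded objects of $\catD$.

\begin{remark}\label{R:nontilting}
Complexes are needed in this definition. In case (A) with $\ell$ odd, let $\alpha_i$ be an even simple root that separates blocks of sizes $3$ and $1$. By \eqref{E:chB}, the summand of $B$ with weights in $-\ell\alpha_i+Q_J$ has dimension $\binom{\ell+2}2-3$. Up to duality, its highest weight for $\sll(3)$ is the partition $(\ell-1,1,0)$. The Weyl module with this highest weight has the larger dimension $\ell^2-1$. So $B$ is not tilting.
\end{remark}

\subsection{Pivotal structure}
\begin{lemma}\label{L:pivot}
The pivotal structures of $\catL_J$ and $\catS$ lift to $\catP$ and $\catJ$. The functors $F$ and $R$ are pivotal.
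\end{lemma}
\begin{proof}
Let $H$ be $B$ or $F(B)$. The Drinfeld center of a pivotal category is pivotal. So it suffices to show that the pivotal isomorphism $V\to V^{**}$ is $H$-linear for each $H$-module $V$, or equivalently that $\tev_V$ is $H$-linear.

For $H=B$ we may check this on $M$, which is primitive and generates $B$. Let $a$ and $a'$ be the actions of $M$ on $V$ and $V^*$. Linearity of $\ev_V$ reads $\ev_V(a'\otimes1)=-\ev_V(1\otimes a)(c_{M,V^*}\otimes1)$. With \eqref{E:tev} and naturality of $c$, this gives
$$\tev_V(1\otimes a')(c_{M,V}\otimes1)=-\ev_Vc_{V,V^*}\big(a\,c_{V,M}c_{M,V}(1\otimes\theta_V)\otimes1\big).$$
By Lemma \ref{L:weights}(1), $\theta_M=\Id$. So $a\,c_{V,M}c_{M,V}(1\otimes\theta_V)=a\,\theta_{M\otimes V}=\theta_Va$. The right side is thus $-\tev_V(a\otimes1)$, as required.

Applying $F$, we obtain the claim for the regular $F(B)$-module. The claim holds for trivial modules, and it passes to tensor products and to quotients. Every module is a quotient of the tensor product of the regular module with a trivial one.

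Finally, $F$ is pivotal on the base categories. The right evaluations of $\catP$ and of $\catD=\mathscr P^\emptyset$ are the same linear maps, so $R$ is pivotal.
\end{proof}

\subsection{Verma modules}
Choose $\gamma\in\z$ with $\brk{\gamma,\alpha_i}=1$ for all $i\notin J$. The \emph{height} of a weight $\nu$ is $\operatorname{Re}\brk{\gamma,\nu}$. Every object $V$ of $\catL_J$ or $\catS$ is the direct sum of its components of fixed height. Let $V_{\rm top}$ be the non-zero component of largest height.

Let $H$ be $B$ or $F(B)$. By \eqref{E:chB}, $H_{\rm top}=\unit$, and the component of smallest height is the one dimensional module $D$ of weight $\varpi^J$. In particular $\VV(X)_{\rm top}=X$ if $X$ is simple. An endomorphism of $\VV(X)$ preserves $X$ and is determined by its restriction to $X$. Hence
\begin{equation}\label{E:End}
\End(\VV(X))=\C\quad\text{for simple }X.
\end{equation}
For $X\in\catL_J$, the module $R\VV(X)$ is the parabolic Verma module of $U^H_\xi(\g)$ induced from $X$. Proposition \ref{P:Verma}(2) shows that $F\VV(X)\cong\VV(FX)$.

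\begin{lemma}\label{L:top}
Let $V,U\in\catJ$, and let $X$ be a direct summand of $V_{\rm top}$ in $\catS$, with inclusion $\iota:X\to V$ and projection $p:V\to X$.
\begin{enumerate}
\item $\iota$ is coinvariant and $p$ is invariant. The composite $\VV(X)\to V\to\VV^\vee(X)$ equals $s_X:=\Id_{F(B)\otimes X}*S$, which depends only on $X$.
\item We have $\theta_V\iota=\iota\theta_X$ and $p\,\Phi_{U,V}\,\iota=\Phi_{U,X}$. Here $\theta_V$ and $\Phi_{U,V}$ are computed in $\catJ$, while $\theta_X$ and $\Phi_{U,X}$ are computed in $\catS$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The action and the coaction preserve height, and the kernel of $\epsilon$ has negative height. This gives the first claim. Let $s=(1\otimes p)\delta a(1\otimes\iota)$ be the composite. Compose \eqref{E:YD} with $1\otimes p$ and $1\otimes\iota$. The left side becomes the identity and the right side becomes $s*\Id$. So $s=\Id*S$.

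(2) By \eqref{E:braid}, the twist of $\catJ$ is $a(1\otimes\theta)\delta$, where $\theta$ is the twist of $\catS$. This gives the first identity. Let $\hat c$ be the braiding of $\catJ$. By (1) and \eqref{E:braid},
$$\hat c_{V,U}(\iota\otimes1)=(1\otimes\iota)c_{X,U},\qquad(p\otimes1)\hat c_{U,V}=c_{U,X}(1\otimes p).$$
Compose these and take the partial trace over $U$.
\end{proof}

\begin{notation}
For $\lambda\in C$ put $V_\lambda=\VV(L(\lambda))\in\catJ$. By \eqref{E:SF} and \eqref{E:chB},
$$\phi(\lambda):=S'(F(B),L(\lambda))=\prod_{\beta\in\Delta^+\setminus\Delta^+_J}\ \sum_{k=0}^{N_\beta-1}\chi_\lambda(\beta)^{-k}.$$
\end{notation}

\section{The relative modular category $\catJ$}

In this section we check the conditions of Definition \ref{D:relmod} one at a time.

\subsection{Generic semisimplicity}
Let $\XX$ be the set of $g\in\Gr$ such that $\catJ_g$ is not semisimple. Degrees outside $\XX$ are called \emph{generic}. The set $\XX$ is computed in Proposition \ref{P:dim}.

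\begin{proposition}\label{P:ss}
The set $\XX$ is symmetric and small, and almost every $t\in\z$ has generic degree. For $g\notin\XX$, the simple objects of $\catJ_g$ are the $\VV(X)$ with $X$ simple in $\catS_g$. They are pairwise non-isomorphic, and
\begin{equation}\label{E:dual}
\VV(X)^*\cong\VV(X^*\otimes D^*).
\end{equation}
\end{proposition}
\begin{proof}
Duality shows that $\XX=-\XX$. Suppose that $s_X$ is invertible for every simple $X\in\catS_g$. Let $V\in\catJ_g$ be non-zero and let $X$ be a simple summand of $V_{\rm top}$. By Lemma \ref{L:top}(1), $\VV(X)$ is a direct summand of $V$. By induction on length, every object of $\catJ_g$ is a sum of such modules. A non-zero map $\VV(X)\to\VV(X')\cong\VV^\vee(X')$ gives a non-zero invariant map $\VV(X)\to X'$, so $X\cong X'$. Together with \eqref{E:End}, this shows that $\catJ_g$ is semisimple.

Now fix any $g$ and a simple $X\in\catS_g$. For $t\in\z$ the module $L(t)$ is one dimensional. Let $e_t$ be the automorphism of $F(B)$ acting by $\xi^{2\brk{t,\nu}}$ on the summand with weights in $\nu+Q_J$. Then
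$$s_{X\otimes L(t)}=\big(\Id*(e_tS)\big)\otimes\Id_{L(t)} .$$
The first factor is an entire function of $t$ with values in the finite dimensional algebra $\End_\catS(F(B)\otimes X)$. For $t=-ix\gamma$ with $x$ real, $e_t$ acts in height $k$ by $e^{4\pi xk/\ell}$. So as $x\to+\infty$, $e_t$ tends to $u\epsilon$ and $\Id*(e_tS)$ tends to the identity. Hence $s_{X\otimes L(t)}$ is invertible outside the zero set of a non-zero entire function.

The category $\catS_g$ has countably many simple objects $X$, and the $X\otimes L(t)$ are all the simple objects of $\catS_{g+t}$. So $\{t\in\z:g+t\in\XX\}$ has measure zero for every $g$. It follows that $\XX$ is small. (If $\z=0$, then $B=\unit$ and $\XX$ is empty.)

Let $g\notin\XX$. By \eqref{E:End} each $\VV(X)$ is simple, and it determines $X$ as its top. Every simple object receives a non-zero map from some $\VV(X)$. Finally $\VV(X)^*$ is simple with top $(D\otimes X)^*$, which gives \eqref{E:dual}.
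\end{proof}

\subsection{Ribbon structure}
\begin{proposition}\label{P:ribbon}
The categories $\catJ$, $\catD$ and $\catP$ are ribbon.
\end{proposition}
\begin{proof}
We argue as in \cite{GP2}. Both $\theta_V$ and the dual of $\theta_{V^*}$ define twists on $\catJ$. So their ratio $\tau$ is a monoidal automorphism of the identity functor. By Lemma \ref{L:top}(2) and \eqref{E:dual}, the twists of a generic $\VV(L(\lambda)[k])$ and of its dual are $\theta(\lambda)$ and $\theta(-w_0\lambda-\varpi^J)$. These agree by Lemma \ref{L:weights}(3). So $\tau=\Id$ in generic degrees.

If $V$ is homogeneous, choose a non-zero generic $P$ such that $V\otimes P$ is generic. Then $\tau_V\otimes\Id_P=\Id$, so $\tau_V=\Id$. Thus $\catJ$ is ribbon. The case $J=\emptyset$ shows that $\catD$ is ribbon. So is $\catP$, because $R$ is faithful, braided and pivotal.
\end{proof}

\subsection{Free realisation and transparent objects}
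For the trivial action and coaction, \eqref{E:YD} says that $V$ has trivial double braiding with $H$. So by Lemma \ref{L:sigma} each $\sigma(z,k)$ is an object of $\catJ_0$, and its braidings in $\catJ$ are those of $\catS$.

\begin{lemma}\label{L:free}
Conditions \textup{(1)--(3)} of Definition \ref{D:relmod} hold for $\catJ$, with $\Theta(g)=\{V_\lambda:\lambda\in I_g\}$ and $\psi(\lambda+\Lambda,(z,k))=\xi^{2\brk{\lambda,z}}$.
\end{lemma}
\begin{proof}
An invertible object of a ribbon category has dimension $\pm1$. The evaluation of a non-zero object is an epimorphism because $\unit$ is simple. By Lemma \ref{L:sigma} and Proposition \ref{P:ss}, only freeness remains.

Let $V$ be indecomposable with $V\otimes\sigma(z,k)\cong V$. Since $V$ is bounded, $k=0$. The weights of $V$ lie in one class modulo $Q$, so $z\in Q$. They lie in finitely many classes modulo $Q_{J'}$, and $Q/Q_{J'}$ is torsion free. So $z\in Q_{J'}\cap\Lambda^0=Q^\ell_{J'}$.
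\end{proof}

\begin{lemma}[Transparent objects]\label{L:transp}
If $T\in\catJ_0$ has trivial double braiding with every object of $\catJ_0$, then $T$ is a direct sum of objects of $\sigma(\Zt)$.
\end{lemma}
\begin{proof}
For $U=\VV(\unit)$, formula \eqref{E:braid} gives $\hat c_{U,T}(u\otimes1)=1\otimes u$ and $\hat c_{T,U}(1\otimes u)=\delta_T$. Hence $\delta_T=u\otimes1$. For $U=\VV^\vee(\unit)$ it gives $(\epsilon\otimes1)\hat c_{T,U}=1\otimes\epsilon$ and $(1\otimes\epsilon)\hat c_{U,T}=a_T$. Hence $a_T=\epsilon\otimes1$. So the braidings of $T$ are those of $\catS$. Every $X\in\catS_0$ is a summand in $\catS$ of $\VV(X)$, so $T$ has trivial double braiding with all of $\catS_0$. Now apply Lemma \ref{L:orth}.
\end{proof}

\subsection{The m-trace}
Objects of generic degree are projective. So $\catJ$ has enough projectives, and these coincide with the injectives \cite[Section 6.1]{EGNO}. By \cite[Corollary 5.6]{GKP}, a locally finite pivotal tensor category with enough projectives has a non-zero m-trace on its projective objects, unique up to a scalar, if it is unimodular. This means that the injective hull of $\unit$ is also its projective cover.

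\begin{proposition}
The category $\catJ$ is unimodular.
\end{proposition}
\begin{proof}
The first step adapts \cite[Section 6.4]{EGNO}. Let $\alpha$ be the simple quotient of the injective hull of $\unit$. For projective $P$, both $\dim\Hom(\unit,P)$ and $\dim\Hom(P,\alpha)$ count the copies of this hull in $P$. Applying this to $P\otimes V^*$ gives
$$\dim\Hom(V,P)=\dim\Hom(P,\alpha\otimes V)$$
for every $V$. Summing over the indecomposable projectives $P$ shows that $V$ and $\alpha\otimes V$ have the same length. So $\alpha\otimes\alpha^*\cong\unit$, and $\alpha$ is simple in $\catS$.

Now take $V=P=V_t$ with $t\in\z$ generic. We get $\alpha\otimes V_t\cong V_t$. Comparing tops gives $\alpha\otimes L(t)\cong L(t)$, so $\alpha\cong\unit$ in $\catS$. The action and the coaction on $\alpha$ are trivial for reasons of height.
\end{proof}

\begin{proposition}\label{P:dim}
The critical set is $\XX=\{\lambda+\Lambda:\lambda\in C,\ \phi(\lambda)=0\}$. The m-trace can be normalized so that, for $\lambda\in C$ of generic degree,
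\begin{equation}\label{E:dim}
\qd(V_\lambda)=\xi^{\brk{\varpi^J,\varpi^J}/2}\,\frac{\eta(\lambda)\wdim(\lambda)}{\phi(\lambda)} .
\end{equation}
\end{proposition}
\begin{proof}
The entire function $\phi$ on $\z$ tends to $1$ along $-ix\gamma$. So there is $t\in\z$ of generic degree with $\phi(t)\ne0$. The simple object $V_t$ generates the ideal of projective objects, so $\qd(V_t)\ne0$. For generic $\lambda$, the m-trace of the double braiding gives $\qd(V_\lambda)S'(V_t,V_\lambda)=\qd(V_t)S'(V_\lambda,V_t)$. By Lemma \ref{L:top}(2) and \eqref{E:Weyl}, this reads
$$\qd(V_\lambda)\,\phi(\lambda)\,\xi^{\brk{2\lambda+\varpi,t}}=\qd(V_t)\,\phi(t)\,\xi^{2\brk{\lambda,t}}\eta(\lambda)\wdim(\lambda).$$
The right side is not zero. So $\phi(\lambda)\ne0$, and \eqref{E:dim} holds after rescaling the m-trace.

Conversely, suppose that $\phi$ has no zero on $C\cap g$, and let $V\in\catJ_g$ be simple. By Lemma \ref{L:top}(2), $S'(V_t,V)=\phi(\lambda)\chi_\lambda(t)\neq0$ for some $\lambda\in C\cap g$. So $V$ is a retract of $V\otimes V_t\otimes V_t^*$, and it is projective. Thus $\catJ_g$ is semisimple.
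\end{proof}

\subsection{Modularity}
The next lemma is the handle slide of \cite[Lemma 5.9]{CGP}. We give an algebraic proof of the form that we need.

\begin{lemma}\label{L:slide}
Let $h\notin\XX$, $Y\in\catJ_0$ and $f=\sum_{P\in\Theta(h)}\qd(P)\Phi_{P,Y}$. Then the image of $f$ has trivial double braiding with every $U\in\catJ_0$.
\end{lemma}
\begin{proof}
Let $b_V\in\End(Y\otimes V)$ denote the double braiding. For simple $P,P'$ of degree $h$, choose bases $x_k$ of $\Hom(U\otimes P,P')$ and $y_k$ of $\Hom(P',U\otimes P)$ with $\mt(x_ky_l)=\delta_{k,l}$. Put
$$E(P,P')=\qd(P)\qd(P')\sum_k\ptr_P\big((1\otimes y_k)\,b_{P'}\,(1\otimes x_k)\big)\in\End(Y\otimes U).$$
This does not depend on the bases. It is unchanged when $P$ and $P'$ are both tensored by an object of $\sigma(\Zt)$, since such an object has dimension $\pm1$ and trivial double braiding with $Y$. We sum $E(P,P')$ over pairs modulo $\Zt$ in two ways.

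For fixed $P$ we have $\sum_{P',k}\qd(P')y_kx_k=\Id_{U\otimes P}$. By naturality,
$$\sum_{P'}E(P,P')=\qd(P)\ptr_P(b_{U\otimes P})=\qd(P)\,b_U(\Phi_{P,Y}\otimes1).$$
For fixed $P'$, write $x_k=(\tev_U\otimes1)(1\otimes\hat x_k)$ and $y_k=(1\otimes\hat y_k)(\coev_U\otimes1)$, with $\hat x_k:P\to U^*\otimes P'$ and $\hat y_k:U^*\otimes P'\to P$. The left partial trace property gives $\mt(\hat y_l\hat x_k)=\delta_{k,l}$. So $\sum_{P,k}\qd(P)\hat x_k\hat y_k=\Id_{U^*\otimes P'}$. By cyclicity of the partial trace,
\begin{align*}
\sum_PE(P,P')&=\qd(P')\ptr_{U^*\otimes P'}\big((1\otimes\coev_U\otimes1)\,b_{P'}\,(1\otimes\tev_U\otimes1)\big)\\
&=\qd(P')\,\Phi_{P',Y}\otimes1 .
\end{align*}
Therefore $b_U(f\otimes1)=f\otimes1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
In each of the cases \textup{(A)}, \textup{(B)}, \textup{(C)} and for every admissible lattice $\Lambda$, the category $\catJ$ is a modular $\Gr$-category relative to $(\Zt,\XX)$. With the normalization \eqref{E:dim}, its modularity parameter is
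$$\zeta=\frac{(-1)^{N}\,|\Lambda/\Lambda^0|}{\prod_{\beta\in\Delta^+_{J'}}4\sin^2(2\pi\brk{\rho',\beta}/\ell)},$$
where $N$ is the number of odd positive roots.
\end{theorem}
\begin{proof}
Only Condition (4) remains. Let $g,h\notin\XX$, let $V=V_\lambda$ and $V'$ lie in $\Theta(g)$, and let $f$ be the endomorphism of Lemma \ref{L:slide} for $Y=V\otimes V'^*$. By Lemma \ref{L:transp}, $f$ factors through a sum of objects $\sigma(z)$ with $z\in\Zt$. The spaces $\Hom(Y,\sigma(z))$ and $\Hom(\sigma(z),Y)$ vanish unless $V=V'$ and $z=0$. In that case they are spanned by $\tev_V$ and $\coev_V$. So $f=0$ if $V\ne V'$.

If $V=V'$, then $f$ is a multiple of $\coev_V\tev_V$, whose m-trace is $\qd(V)$. Hence $\qd(V)f=\mt(f)\coev_V\tev_V$, and it remains to compute
$$\mt(f)=\sum_{\mu\in I_h}\qd(V_\mu)\,\mt(\Phi_{V_\mu,Y})=\sum_{\mu\in I_h}\qd(V_\mu)^2\,S'(Y,V_\mu).$$
By \eqref{E:dual}, $Y$ is isomorphic in $\catS$ to $F(B)^{\otimes2}\otimes D^*\otimes L(\lambda)\otimes L(\lambda)^*$. So Lemma \ref{L:top}(2) gives
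$$S'(Y,V_\mu)=\phi(\mu)^2\,\chi_\mu(\varpi^J)^{-1}\,S'(L(\lambda)\otimes L(\lambda)^*,L(\mu)).$$
The parity of $\varpi^J$ is that of $N$. By Lemma \ref{L:weights},
$$\chi_\mu(\varpi^J)=(-1)^N\xi^{\brk{\varpi^J,\varpi^J}}\eta(\mu)^2 .$$
Substituting \eqref{E:dim}, we find
$$\mt(f)=(-1)^N\sum_{\mu\in I_h}\wdim(\mu)^2\,S'(L(\lambda)\otimes L(\lambda)^*,L(\mu)).$$
Since $\Zt$ acts freely on the simple objects of $\catS$, the product $L(\lambda)\otimes L(\lambda)^*$ contains $\unit$ once and no other object of $\sigma(\Zt)$. Lemma \ref{L:orth} now gives $\mt(f)=(-1)^N\mathcal D$.
\end{proof}

\subsection{Link invariants and ETQFTs}
By \cite{D}, a relative modular category defines an ETQFT which extends the $3$-manifold invariant of \cite{CGP}. For a link in $S^3$ with a projective color, this invariant is a fixed non-zero constant times the m-trace of the $(1,1)$-tangle obtained by cutting the link at that color.

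\begin{corollary}\label{C:links}
The objects $V\in\catP$ with $F(V)$ projective form an ideal, on which $\mt\circ F$ is a non-zero m-trace. This ideal contains $\VV(X)$ for every $X\in\catL_J$ of generic degree.

Let $L\subset S^3$ be a framed oriented link colored by homogeneous objects of $\catP$. Assume that one color is $V=\VV(X)$, with $X$ simple of generic degree, and let $T$ be the tangle obtained by cutting that component. Then the ETQFT of $\catJ$ assigns to $(S^3,F(L))$ a fixed non-zero constant times $\qd(FV)\brk T$. Here $\brk T$ is the scalar by which the Reshetikhin-Turaev invariant of $T$ for $U^H_\xi(\g)$ acts on $R(V)$.
\end{corollary}
\begin{proof}
The functors $F$ and $R$ are ribbon by Lemma \ref{L:pivot} and Proposition \ref{P:ribbon}, and $F\VV(X)\cong\VV(FX)$. This gives the first paragraph. By \eqref{E:End}, $T$ acts on $V$ by a scalar, and both functors preserve this scalar.
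\end{proof}

If $X$ is one dimensional of weight $t\in\z$, then $F\VV(X)=V_t$. If $J'=J$, then $F\VV(L(\lambda))=V_\lambda$ for all $\lambda\in C$. Together with Lemma \ref{L:lattice} and Proposition \ref{P:ss}, this completes the proofs of Theorems \ref{T1} and \ref{T3}. For $\sll(m|n)$ with $J$ maximal, the modules induced from generic characters are the typical modules of dimension $2^{mn}$ that define the Links-Gould invariants. This gives Corollary \ref{C2}.

\begin{remark}
If $B$ is tilting, then $F(B)$ lies in cohomological degree $0$, and $\catJ$ is the direct sum of the shifts of its part in cohomological degree $0$. That part is then relative modular, with translation group $\Lambda^0/Q^\ell_{J'}$. For $J=\emptyset$ this says that $\catD$ is relative modular. If moreover $\ell$ is odd, then $\Lambda=Q+\Z(0,\bar1)$ is admissible, and for $\sll(m|n)$ it gives the groups $\Gr$ and $\Zt$ of \cite{AGP}.
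\end{remark}

\begin{remark}
Let $\g=\sll(m|n)$ with $\ell$ odd. For even $\lambda$, put $x_\beta=\brk{\lambda+\varpi/2,\beta}$. Then \eqref{E:dim} becomes
$$\qd(V_\lambda)=\prod_{\beta\in\Delta^+_{J'}}\frac{\qn{\brk{\lambda+\rho',\beta}}}{\qn{\brk{\rho',\beta}}}\ \prod_{\beta\in\Delta^+_{\bar0}\setminus\Delta^+_J}\frac{\qn{x_\beta}}{\qn{\ell x_\beta}}\ \prod_{\beta\in\Delta^+_{\bar1}}\frac1{\qn{x_\beta}} .$$
For $J$ empty and for $J$ maximal, these are the two modified dimensions of \cite{AGP}.

Assume also that $\ell$ is prime to $m-n$. The form on $Q$ has determinant $\pm(m-n)$. So $\Lambda=Q+\Z(0,\bar1)$ has $\Lambda/\Lambda^0=Q/\ell Q$, and it is admissible for every $J$. The set $I_g$ then corresponds to the choices of a subset of $\Z/\ell$ of size $|b|$ for each piece $b$, subject to one congruence on the sum of all their elements. Translating the subsets by $1$ for the pieces in $\{1,\dots,m\}$ and by $-1$ for the others changes this sum by the unit $m-n$. Hence
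$$|\Theta(g)|=\frac1\ell\prod_b\binom{\ell}{|b|}.$$
For $\sll(2|1)$ and maximal $J$ this is $\ell(\ell-1)/2$, half the size of the corresponding set for $\catD^\aleph$.
\end{remark}

\begin{thebibliography}{CHRY}

\bibitem[AP]{AP} H.~H. Andersen, J. Paradowski, \emph{Fusion categories arising from semisimple Lie algebras}, Comm. Math. Phys. 169 (1995).

\bibitem[AA1]{AA1} N. Andruskiewitsch, I. Angiono, \emph{On finite dimensional Nichols algebras of diagonal type}, Bull. Math. Sci. 7 (2017).

\bibitem[AA2]{AA2} N. Andruskiewitsch, I. Angiono, \emph{On Nichols algebras over basic Hopf algebras}, Math. Z. 296 (2020).

\bibitem[AGP]{AGP} C.~A.-M. Anghel, N. Geer, B. Patureau-Mirand, \emph{Relative (pre)-modular categories from special linear Lie superalgebras}, J. Algebra 586 (2021), arXiv:2010.13759.

\bibitem[BLS]{BLS} A. Barvels, S. Lentner, C. Schweigert, \emph{Partially dualized Hopf algebras have equivalent Yetter-Drinfel'd modules}, J. Algebra 430 (2015).

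\bibitem[Be]{Be} Yu. Bespalov, \emph{Crossed modules and quantum groups in braided categories}, Appl. Categ. Structures 5 (1997).

\bibitem[BEEO]{BEEO} J. Brundan, I. Entova-Aizenbud, P. Etingof, V. Ostrik, \emph{Semisimplification of the category of tilting modules for $GL_n$}, Adv. Math. 375 (2020).

\bibitem[CGP]{CGP} F. Costantino, N. Geer, B. Patureau-Mirand, \emph{Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories}, J. Topol. 7 (2014).

\bibitem[CHRY]{CHRY} F. Costantino, M. Harper, A. Robertson, M.~B. Young, \emph{Non-semisimple topological field theory and $\widehat Z$-invariants from $\mathfrak{osp}(1|2)$}, arXiv:2407.12181.

\bibitem[CL]{CL} T. Creutzig, S. Lentner, \emph{Affine $\mathfrak{sl}_2$ at admissible levels and quantum $\mathfrak{sl}_{2|1}$}, arXiv:2609.12895.

\bibitem[CLR]{CLR} T. Creutzig, S. Lentner, M. Rupert, \emph{An algebraic theory for logarithmic Kazhdan-Lusztig correspondences}, arXiv:2306.11492.

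\bibitem[D]{D} M. De Renzi, \emph{Non-semisimple extended topological quantum field theories}, Mem. Amer. Math. Soc. 277 (2022).

\bibitem[DGP]{DGP} M. De Renzi, N. Geer, B. Patureau-Mirand, \emph{Nonsemisimple quantum invariants and TQFTs from small and unrolled quantum groups}, Algebr. Geom. Topol. 20 (2020).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[GKP]{GKP} N. Geer, J. Kujawa, B. Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, Algebr. Represent. Theory 25 (2022).

\bibitem[GP1]{GP1} N. Geer, B. Patureau-Mirand, \emph{Multivariable link invariants arising from Lie superalgebras of type I}, J. Knot Theory Ramifications 19 (2010).

\bibitem[GP2]{GP2} N. Geer, B. Patureau-Mirand, \emph{The trace on projective representations of quantum groups}, Lett. Math. Phys. 108 (2018).

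\bibitem[GPR]{GPR} N. Geer, B. Patureau-Mirand, M. Rupert, \emph{Some remarks on relative modular categories}, arXiv:2110.15518.

\bibitem[Gr1]{Gr1} J. Gruber, \emph{On minimal tilting complexes in highest weight categories}, arXiv:2207.11999.

\bibitem[Gr2]{Gr2} J. Gruber, \emph{Tensor ideals for quantum groups via minimal tilting complexes}, arXiv:2211.10037.

\bibitem[HS]{HS} I. Heckenberger, H.-J. Schneider, \emph{Yetter-Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. 244 (2013).

\bibitem[LW1]{LW1} R. Laugwitz, C. Walton, \emph{Braided commutative algebras over quantized enveloping algebras}, Transform. Groups 26 (2021).

\bibitem[LW2]{LW2} R. Laugwitz, C. Walton, \emph{Constructing non-semisimple modular categories with relative monoidal centers}, Int. Math. Res. Not. 2022, no. 20.

\bibitem[Le]{Le} S. Lentner, \emph{A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity}, Commun. Contemp. Math. 18 (2016).

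\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} S. Majid, \emph{Double-bosonization of braided groups and the construction of $U_q(\mathfrak g)$}, Math. Proc. Cambridge Philos. Soc. 125 (1999).

\bibitem[PY]{PY} S. Porter, M.~B. Young, \emph{Relative modular categories from $\mathfrak{osp}(2|2n)$}, arXiv:2608.06333.

\bibitem[Sa]{Sa} S. Sawin, \emph{Quantum groups at roots of unity and modularity}, J. Knot Theory Ramifications 15 (2006).

\end{thebibliography}

\end{document}
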